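\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pv}{\mathrm{pv}\!\!\int}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Globally Hyperbolic Moment Closures with a Convex Entropy\\
for the Multidimensional Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolic quadrature method of moments (HyQMOM) closes the one-dimensional (1-D) kinetic equation at any even order $2n$. The resulting moment system is conservative, frame independent, and hyperbolic in the whole interior of moment space. Here, a closure with these properties is constructed in one, two and three dimensions, for every $n$. It also has a strictly convex entropy, which HyQMOM is shown to lack for $n\ge2$. The range of the construction is optimal. In dimension $d$, a frame-independent closure with an invariant, strictly convex entropy whose gradient blows up at the boundary of moment space exists if and only if $(d-3)(n-1)\le3$. The closure and its entropy can in addition be made independent of the choice of units if and only if $(d-2)(n-1)\le3$, and all such closures are determined. In 1-D they form a one-parameter family with HyQMOM as a limiting endpoint.
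\end{abstract}

\section{Introduction}

The velocity moments up to order $2n$ of a kinetic equation obey conservation laws whose fluxes contain the moments of order $2n+1$. A closure for these moments should be defined throughout the interior of moment space, should give a hyperbolic system in conservative form, and should not depend on the inertial frame. A strictly convex entropy is also desirable, since it symmetrizes the system \cite{Godunov,FrLax} and provides a criterion for selecting shocks.

These requirements have proved hard to combine. Grad's closure \cite{Grad} is hyperbolic only near equilibrium, and its globally hyperbolic regularization \cite{CFL} is not conservative. Levermore's closures \cite{Levermore} have an entropy, but from fourth order onward they are undefined on part of the interior of moment space \cite{Junk,JU,HLT}. This defect can be avoided with a fixed background distribution \cite{AvB} or, for the moments that it can represent, a fixed velocity grid \cite{OHT}. Either device singles out a frame.

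In 1-D, Fox and Laurent \cite{FL} met the first three requirements with the HyQMOM closure. They proved global hyperbolicity for $n\le9$ and pointed to the multidimensional case as the next problem. Zhang, Chen, Huang and Yong \cite{ZCHY} proved strict hyperbolicity for all $n$, together with a structural stability condition for the BGK model. Related 1-D closures are studied in \cite{YOT,Bando}. The second of these papers reports computational obstructions to an entropy for a family of odd-order closures. Multidimensional closures in the same spirit are proposed in \cite{BFL,RPM}. To our knowledge, no frame-independent conservative closure of arbitrary order has been proved globally hyperbolic in two or three dimensions. Even in 1-D, we know of none with $n\ge2$ that has a strictly convex entropy on the whole interior of moment space.

In this work, both gaps are filled. The velocity distribution function (VDF) is represented as $g(p(u))$, where $p$ is a positive polynomial of degree $2n$ and $g$ is a slowly decaying function. The decay is so slow that the moments diverge whenever $p$ degenerates, and this is why all of the interior of moment space is reached. The fluxes then need not converge absolutely, but they exist as principal values, which turn out to be independent of the frame. Our main result, Theorem~\ref{th:main}, shows that the construction succeeds in dimension $d$ when
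\[
(d-3)(n-1)\le3,
\]
hence for all $n$ when $d\le3$. When $(d-2)(n-1)\le 3$ one can take $g(s)=s^{-\kappa}$, and the closure is then, like HyQMOM, a relation between standardized moments. Both inequalities are also necessary, among all closures having an entropy of the corresponding kind defined in Section~\ref{s:entropy}. No form of the VDF is assumed in this converse.

Several ingredients are known. The way an entropy yields a symmetric moment system is that of \cite{Levermore}, and entropies other than Boltzmann's are used in \cite{AvB}. Negative powers of positive polynomials, and the role of the dimension in keeping such polynomials away from zero, are familiar from moment problems on compact sets \cite{Georgiou,KLR,ZZ}. A VDF with algebraic tails is used for a 13-moment closure in \cite{Torrilhon}. What is new here is the treatment of infinite velocities, the converse statements, and the link with HyQMOM.

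Section~\ref{s:mom} recalls the geometry of moment space. In Section~\ref{s:sys}, we derive identities that hold for every frame-independent closure with an invariant entropy. The closure is constructed in Section~\ref{s:clos}, and its optimality is proved in Section~\ref{s:opt}. Section~\ref{s:hy} compares it with HyQMOM, and Section~\ref{s:con} discusses the limitations of the results.

\section{Velocity moments and moment space}\label{s:mom}

\subsection{Moments}

Fix $d\ge1$ and $n\ge1$, and put $N=2n$ and $z(u)=1+|u|^2$ for $u\in\R^d$. Let $\cP_k$ be the space of real polynomials in $u$ of degree at most $k$. The moments of a VDF $f$ are $M_\gamma=\int u^\gamma f\,\dd u$, where $\gamma$ is a multi-index. A vector $\M=(M_\gamma)_{|\gamma|\le N}$ defines a linear functional on $\cP_N$ by $\av{u^\gamma}_\M=M_\gamma$, and the subscript is dropped when it is clear. Polynomials are identified with their coefficient vectors, with Euclidean norm $\|\cdot\|$. The gradient of a function of $\M$ is thus an element of $\cP_N$.

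\subsection{Positive polynomials}

For $p\in\cP_N$, let $p_N$ be its homogeneous part of degree $N$, and let $\tilde p(y_0,y)=y_0^Np(y/y_0)$ be its homogenization. Define the open convex cone
\[
\cC=\{p\in\cP_N:\ p\ge cz^n\text{ for some }c>0\}
=\{p\in\cP_N:\ \tilde p>0\text{ on }\R^{d+1}\setminus\{0\}\}.
\]
Its closure $\overline\cC$ consists of the non-negative polynomials in $\cP_N$. Such a polynomial lies on $\partial\cC$ exactly when it has a real zero or $p_N$ vanishes at a unit vector.

\subsection{Realizability}

Moment space is the convex cone of moment vectors of non-negative measures. Its closure is the dual cone of $\overline\cC$ (see, e.g., \cite{Schmudgen}), so its interior is
\begin{equation}\label{eq:Omega}
\Omega=\{\M:\ \av{p}_\M>0\text{ for all }p\in\overline\cC\setminus\{0\}\}.
\end{equation}
In particular, the moment vector of a positive function lies in $\Omega$. A non-negative polynomial in $\cP_{N+1}$ has degree at most $N$. By the same duality, any values of the moments of order $N+1$ therefore complete $\M\in\Omega$ to a realizable vector.

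\section{Kinetic equation and entropies of its moment system}\label{s:sys}

\subsection{Moment system}

The free-transport equation $\partial_tf+u\cdot\nabla_xf=0$ gives
\begin{equation}\label{eq:sys}
\partial_tM_\gamma+\sum_{j=1}^d\partial_{x_j}M_{\gamma+e_j}=0,\qquad|\gamma|\le N.
\end{equation}
A \emph{closure} specifies the moments of order $N+1$ as $C^1$ functions on all of $\Omega$. It extends $\av{\cdot}_\M$ to $\cP_{N+1}$.

An invertible affine map $A$ of $\R^d$ acts on $\Omega$ by
\begin{equation}\label{eq:action}
\av{r}_{A\M}=\av{r\circ A}_\M,\qquad r\in\cP_N.
\end{equation}
The closure is \emph{Galilean} if \eqref{eq:action} also holds for $r\in\cP_{N+1}$ whenever $A$ is an isometry, reflections included. It is \emph{standardized} if this is true for all $A$ and the closure is positively homogeneous of degree one in $\M$. HyQMOM is standardized \cite{FL,ZCHY}.

\subsection{Admissible entropies}\label{s:entropy}

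An \emph{entropy} of a closure is a function $\eta\in C^2(\Omega)$ for which there are functions $q_1,\dots,q_d$ with
\begin{equation}\label{eq:pair}
\dd q_j=\sum_{|\gamma|\le N}\frac{\partial\eta}{\partial M_\gamma}\,\dd M_{\gamma+e_j}.
\end{equation}
Smooth solutions of \eqref{eq:sys} then satisfy $\partial_t\eta+\sum_j\partial_{x_j}q_j=0$. We call $\eta$ \emph{admissible} if
\begin{itemize}
\item[(A1)] its Hessian is positive definite on $\Omega$;
\item[(A2)] $\eta(A\M)=\eta(\M)$ for every isometry $A$;
\item[(A3)] $\|\nabla\eta(\M)\|\to\infty$ when $\M$ tends to a nonzero point of $\partial\Omega$.
\end{itemize}
Condition (A3) is the usual steepness condition of convex duality \cite[Section~26]{Rock}, imposed away from the vacuum. We call $\eta$ \emph{scale-free} if, for some $\theta\in\R$,
\begin{equation}\label{eq:sf}
\nabla^2\eta(\lambda\M)=\lambda^{\theta-1}\nabla^2\eta(\M)\qquad\text{for all }\lambda>0.
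\end{equation}
This says that changing the unit of mass alters $\eta$ only by a constant factor and an affine function, as happens for $\int f\log f\,\dd u$.

Under (A1), $p=-\nabla\eta(\M)$ defines a $C^1$ diffeomorphism from $\Omega$ onto an open subset of $\cP_N$. As functions of $p$, the potentials
\begin{equation}\label{eq:pot}
\Phi=-\eta-\av{p},\qquad\Psi_j=-q_j-\av{u_jp}
\end{equation}
have directional derivatives $D\Phi[r]=-\av{r}$ and $D\Psi_j[r]=-\av{u_jr}$. They are therefore $C^2$, and \eqref{eq:sys} becomes
\[
\nabla^2\Phi\;\partial_tp+\sum_j\nabla^2\Psi_j\;\partial_{x_j}p=0,\qquad\nabla^2\Phi=(\nabla^2\eta)^{-1}>0.
\]
The system is thus symmetric hyperbolic: at every $\M\in\Omega$ and in every direction, the flux Jacobian is diagonalizable with real eigenvalues. For $d=1$ the Jacobian is a companion matrix, so its eigenvalues are also distinct.

\subsection{Properties of an invariant entropy}

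From now on $\partial_j=\partial/\partial u_j$. Regard all moments as functions of $p$, and put
\[
B(r,s)=-D\av{s}[r],\qquad r\in\cP_N,\quad s\in\cP_{N+1}.
\]
On $\cP_N\times\cP_N$ this is the positive definite form $\nabla^2\Phi$. The symmetry of $\nabla^2\Psi_j$ reads
\begin{equation}\label{eq:Bsym}
B(r,u_js)=B(s,u_jr),\qquad r,s\in\cP_N.
\end{equation}

\begin{proposition}\label{pr:id}
Let a Galilean closure have an entropy satisfying {\rm(A1)} and {\rm(A2)}. Then the following hold at each $\M\in\Omega$.
\begin{itemize}
\item[\rm(a)] There is a linear functional $\Lambda$ on $\cP_{2N}$ with $B(r,s)=\Lambda(rs)$ for $r,s\in\cP_N$. It is positive on nonzero sums of squares.
\item[\rm(b)] For each $j$ and each $r\in\cP_N$,
\begin{equation}\label{eq:ibp}
\Lambda(r\,u_j\partial_jp)=\av{\partial_j(u_jr)}.
\end{equation}
\item[\rm(c)] $p_N(\xi)>0$ for every $\xi\ne0$.
\end{itemize}
\end{proposition}

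\begin{proof}
(a) Put $u_0=1$, so that \eqref{eq:Bsym} also holds for $j=0$. For $r,s\in\cP_{N-1}$ and $0\le i,j\le d$,
\[
B(u_jr,u_is)=B(s,u_iu_jr)=B(u_ir,u_js).
\]
Each monomial in $\cP_N$ is a product of exactly $N$ factors from $u_0,\dots,u_d$, and we have just shown that factors can be exchanged between the two arguments of $B$. Hence $B(u^\alpha,u^\beta)$ depends only on $\alpha+\beta$. Positivity follows from that of $\nabla^2\Phi$.

(b) Differentiating (A2) gives
\begin{equation}\label{eq:cov}
p(A\M)=p(\M)\circ A^{-1}\qquad\text{for every isometry }A.
\end{equation}
Take for $A$ the translation by $te_j$ and differentiate \eqref{eq:action} at $t=0$. Since the closure is Galilean, $B(\partial_jp,s)=\av{\partial_js}$ for all $s\in\cP_{N+1}$. Now set $s=u_jr$ and apply \eqref{eq:Bsym}, noting that $u_j\partial_jp\in\cP_N$.

(c) Let $A_t$ be the translation by $t\xi$. As $t\to\infty$,
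\[
(1-t^{-N})\M+t^{-N}A_t\M\to\M+\mathbf E,\qquad\text{where }\av{r}_{\mathbf E}=M_0\,r_N(\xi).
\]
The limit lies in $\Omega$ by \eqref{eq:Omega}, and $\eta(\M+\mathbf E)\le\eta(\M)$ by convexity and (A2). Strict convexity gives $\eta(\M+\mathbf E)>\eta(\M)-M_0\,p_N(\xi)$, so $p_N(\xi)>0$.
\end{proof}

\section{Closure for the moments of order $2n+1$}\label{s:clos}

We look for a VDF $g(p(u))$ with $p\in\cC$. The profile $g$ is subject to three conditions:
\begin{itemize}
\item[(G1)] $g\in C^\infty(0,\infty)$, $g>0>g'$, and $s^k|g^{(k)}(s)|\le C_k\,g(s)$ for all $k\ge1$;
\item[(G2)] $\int_1^\infty s^{d/N}g(s)\,\dd s<\infty$;
\item[(G3)] $\int z^ng(p)\,\dd u=\infty$ for every $p\in\partial\cC$, where $g(0):=g(0^+)$.
\end{itemize}
When the even part of a function $F$ is integrable, we write
\[
\pv F\,\dd u:=\frac12\int\bigl(F(u)+F(-u)\bigr)\,\dd u=\lim_{R\to\infty}\int_{|u|<R}F\,\dd u.
\]

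\subsection{Preliminary results}

Define
\[
\kappa_-=\frac{N+d}{N},\qquad\kappa_+=\frac{N+1}{N-2}\quad(\kappa_+=\infty\text{ if }n=1).
\]
Then
\begin{equation}\label{eq:ranges}
\kappa_-\le\kappa_+\iff(d-3)(n-1)\le3,\qquad\frac d2\le\kappa_+\iff(d-2)(n-1)\le3,
\end{equation}
and the second condition implies $\kappa_-<\kappa_+$.

\begin{lemma}\label{le:g}
{\rm(a)} For $\kappa>\kappa_-$, the profile $g(s)=s^{-\kappa}$ satisfies {\rm(G1)} and {\rm(G2)}. It satisfies {\rm(G3)} if and only if $d/2\le\kappa\le\kappa_+$.

{\rm(b)} If $\kappa_-\le\kappa_+$, then {\rm(G1)--(G3)} hold for
\begin{equation}\label{eq:gstar}
g_*(s)=\frac{s^{-\kappa_-}(1+s^{-d})}{\log^2(2+s)}.
\end{equation}
\end{lemma}

\begin{proof}
Conditions (G1) and (G2) are immediate for both profiles. Let $p\in\partial\cC$.

If $p(\bar u)=0$, then $p\le C|u-\bar u|^2$ near $\bar u$. Hence $g(p)\ge c|u-\bar u|^{-d}$ there, both for $g_*$ and for $s^{-\kappa}$ with $\kappa\ge d/2$, and the integral in (G3) diverges.

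Otherwise, after an orthogonal change of variables, $p_N(e_1)=0$. Write $u=(u_1,u')$. The non-negative form $\tilde p$ vanishes at $(0,e_1)$, so $\tilde p(y_0,1,y')\le C(y_0^2+|y'|^2)$ for $|y_0|,|y'|\le1$. Therefore
\[
p(u)\le Cu_1^{N-2}(1+|u'|^2)\qquad\text{for }u_1\ge2,\ |u'|\le u_1.
\]
The integral in (G3) is thus at least a positive multiple of
\[
\int_2^\infty\frac{u_1^{N-(N-2)\kappa}}{(\log u_1)^{\ell}}\left(\int_{|u'|\le u_1}\frac{\dd u'}{(1+|u'|^2)^{\kappa}}\right)\dd u_1,
\]
where $\ell=0$ for $s^{-\kappa}$, and $(\kappa,\ell)=(\kappa_-,2)$ for $g_*$. The inner integral, read as $1$ when $d=1$, is bounded below. This gives divergence if $\kappa<\kappa_+$, or if $\kappa=\kappa_+$ and $\ell=0$. In the remaining case $\kappa=\kappa_-=\kappa_+$, we have $2\kappa=d-1$. The inner integral is then at least $c\log u_1$, and $\int_2^\infty\dd u_1/(u_1\log u_1)=\infty$.

It remains to prove the converse in (a). If $\kappa<d/2$, the integral is finite for $p=|u|^2z^{n-1}\in\partial\cC$. If $\kappa>\kappa_+$, take $p=(1+|u'|^2)z^{n-1}\in\partial\cC$. The integral of $z^np^{-\kappa}$ over $u_1$ converges and equals $C(1+|u'|^2)^{n+1/2-n\kappa}$. This is integrable over $\R^{d-1}$ because $\kappa>\kappa_-$.
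\end{proof}

\begin{lemma}\label{le:pv}
Assume {\rm(G1)} and {\rm(G2)}, and let $G(s)=\int_s^\infty g$. Then
\begin{equation}\label{eq:PhiPsi}
\Phi(p)=\int G(p)\,\dd u,\qquad\Psi_j(p)=\pv u_jG(p)\,\dd u
\end{equation}
are $C^\infty$ on $\cC$ and can be differentiated under the integral sign. For $r\in\cP_{N+1}$ and $p\in\cC$, the integral $\pv r\,g(p)\,\dd u$ exists and obeys the usual change-of-variables formula for invertible affine maps.
\end{lemma}

\begin{proof}
By (G1), $g$ takes comparable values at comparable arguments. By (G2) and polar coordinates, $W=z^ng(z^n)$ is integrable. Let $p$ range over a compact subset of $\cC$. Then $p(u)$ and $p(-u)$ are comparable to $z^n$, and $|p(u)-p(-u)|\le Cz^{n-1/2}$. For $k\ge1$ and $s$ between $p(u)$ and $p(-u)$, (G1) gives
\[
|G^{(k)}(s)|\le C z^{-kn}W.
\]

The set $\{p<s\}$ has volume $O(s^{d/N})$ and is empty for small $s$. Hence $\Phi(p)=\int_0^\infty g(s)\,|\{p<s\}|\,\dd s$ is finite. A derivative of order $k\ge1$ of $G(p)$ with respect to the coefficients of $p$ has the form $u^\gamma G^{(k)}(p)$ with $|\gamma|\le kN$, and is bounded by $CW$.

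For $u_jG(p)$ and its derivatives, the only new terms are $u^\gamma G^{(k)}(p)$ with $|\gamma|=kN+1$ and $k\ge0$. Since $u^\gamma$ is then odd, the even part of such a term is at most
\[
|u^\gamma|\,\bigl|G^{(k)}(p(u))-G^{(k)}(p(-u))\bigr|\le Cz^{kn+1/2}\,z^{n-1/2}\,z^{-(k+1)n}W=CW.
\]
Dominated convergence gives the smoothness, and the case $k=1$ gives the existence of $\pv r\,g(p)\,\dd u$.

Linear changes of variables commute with taking even parts, so only translations remain. Two balls of radius $R$ with fixed centers have a symmetric difference of volume $O(R^{d-1})$. On it, $|r\,g(p)|\le CR^{N+1}g(R^N)$. The integrals over the two balls thus differ by $O(R^{N+d}g(R^N))$. This tends to zero, because $s^{1+d/N}g(s)\le C\int_{s/2}^st^{d/N}g(t)\,\dd t\to0$ as $s\to\infty$.
\end{proof}

\subsection{Definition of the closure and main result}

\begin{theorem}[Closure generated by $g$]\label{th:clos}
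Assume {\rm(G1)--(G3)}. For every $\M\in\Omega$ there is a unique $p\in\cC$ such that
\begin{equation}\label{eq:rec}
M_\gamma=\int u^\gamma g(p)\,\dd u,\qquad|\gamma|\le N.
\end{equation}
The formula
\begin{equation}\label{eq:clos}
M_\gamma:=\frac12\int u^\gamma\bigl[g(p(u))-g(p(-u))\bigr]\,\dd u,\qquad|\gamma|=N+1,
\end{equation}
defines a $C^\infty$ Galilean closure with an admissible entropy. If $g(s)=s^{-\kappa}$, the closure is standardized and the entropy is scale-free.
\end{theorem}

\begin{proof}
Let $\M(p)\in\Omega$ denote the right-hand side of \eqref{eq:rec}. With $\Phi$ from \eqref{eq:PhiPsi}, we have $\M(p)=-\nabla\Phi(p)$ and $\nabla^2\Phi[r,r]=\int r^2|g'(p)|\,\dd u>0$ for $r\ne0$. So $p\mapsto\M(p)$ is a diffeomorphism from $\cC$ onto an open subset of $\Omega$, and
\begin{equation}\label{eq:mono}
\av{p-\bar p}_{\M(p)}\le\av{p-\bar p}_{\M(\bar p)},\qquad p,\bar p\in\cC.
\end{equation}
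Suppose that $\M(p^k)\to\M$. Along a subsequence, one of two cases occurs.
\begin{itemize}
\item[(i)] $p^k\to p\in\overline\cC$. By Fatou's lemma, $\int z^ng(p)\,\dd u\le\av{z^n}_\M<\infty$. Then $p\in\cC$ by (G3), and $\M=\M(p)\in\Omega$.
\item[(ii)] $\|p^k\|\to\infty$ and $p^k/\|p^k\|\to r\in\overline\cC\setminus\{0\}$. Dividing \eqref{eq:mono} by $\|p^k\|$ gives $0\le\av{r}_\M\le\av{r}_{\M(\bar p)}$ for all $\bar p\in\cC$. Since $\M(tz^n)\to0$ as $t\to\infty$, we get $\av{r}_\M=0$, so $\M\notin\Omega$.
\end{itemize}
If $\M\in\Omega$, only (i) is possible. The image is therefore open and closed in the connected set $\Omega$, and equals $\Omega$. If $\M\in\partial\Omega$, only (ii) is possible, so $\|p^k\|\to\infty$.

By Lemma~\ref{le:pv}, the closure \eqref{eq:clos} satisfies $\av{u_jr}=-D\Psi_j[r]$ for $r\in\cP_N$, and so it is smooth. Define $\eta$ and $q_j$ by \eqref{eq:pot}. Then $\nabla\eta=-p$ and \eqref{eq:pair} holds. Properties (A1) and (A3) have just been proved. For an isometry $A$, the functions $g(p\circ A^{-1})$ and $g(p)$ have moments up to order $N+1$ related by \eqref{eq:action}, by Lemma~\ref{le:pv}. They also have the same values of $\Phi$ and $\av{p}$. Hence the closure is Galilean and (A2) holds.

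If $g(s)=s^{-\kappa}$, the family $\{g(p):p\in\cC\}$ is preserved by all invertible affine maps and by multiplication by positive constants. The closure is then standardized, again by Lemma~\ref{le:pv}. Finally, $p(\lambda\M)=\lambda^{-1/\kappa}p(\M)$, which gives \eqref{eq:sf} with $\theta=-1/\kappa$.
\end{proof}

We call the closure generated by $s^{-\kappa}$ the \emph{$\kappa$-closure}. By Lemma~\ref{le:g}, it is defined for
\begin{equation}\label{eq:kappa}
\kappa_-<\kappa\le\kappa_+,\qquad\kappa\ge d/2.
\end{equation}
Its entropy is of R\'enyi--Tsallis type: $\eta=-\frac{\kappa}{\kappa-1}\int f^{1-1/\kappa}\,\dd u$ with $f=p^{-\kappa}$.

\begin{theorem}[Main result]\label{th:main}
Let $d\ge1$ and $n\ge1$.
\begin{itemize}
\item[\rm(a)] A Galilean closure with an admissible entropy exists if and only if $(d-3)(n-1)\le3$. In particular, for $d\le3$ and every $n$, the closure generated by \eqref{eq:gstar} makes \eqref{eq:sys} a symmetric hyperbolic system of conservation laws on all of $\Omega$.
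\item[\rm(b)] A Galilean closure with a scale-free admissible entropy exists if and only if $(d-2)(n-1)\le3$. These closures are exactly the $\kappa$-closures with $\kappa$ as in \eqref{eq:kappa}, and all of them are standardized.
\end{itemize}
\end{theorem}

\begin{proof}
Existence follows from \eqref{eq:ranges}, Lemma~\ref{le:g} and Theorem~\ref{th:clos}. For $n\ge2$, the converse statements are Theorems~\ref{th:no} and~\ref{th:class} below. For $n=1$, both inequalities hold. In that case $\M$ is fixed by the reflection through its mean velocity, so the only Galilean closure is the one whose third central moments vanish.
\end{proof}

For $d\le2$, part (b) covers every $n$. For $d=3$, it gives $7/4<\kappa\le5/2$ for the 35-moment system, $3/2<\kappa\le7/4$ for the 84-moment system, and the single value $\kappa=3/2$ for the 165-moment system. From order ten onward one can use $g_*$, and the closure then depends on the unit chosen for $f$.

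\begin{remark}
By reflection through the mean velocity, every Galilean closure is exact for Gaussian moments. Also, the proof of Theorem~\ref{th:clos} still gives a Galilean closure with an admissible entropy when $\cP_N$ is replaced by an isometry-invariant subspace containing $z^n$. An example is the space of the 14-moment system.
\end{remark}

\subsection{Computation of the closure and its boundary values}

Given $\M\in\Omega$, the polynomial $p$ is the unique minimizer over $\cC$ of the smooth, strictly convex function $\Phi(p)+\av{p}_\M$. Evaluating the closure thus takes one finite-dimensional convex minimization, followed by the integrals \eqref{eq:clos}. Although these are principal values, they have the expected limits at boundary points such as the following.

\begin{proposition}\label{pr:bd}
Assume {\rm(G1)--(G3)}, and let $\M^k\in\Omega$ tend to $\M\in\partial\Omega$. Suppose that $r_N$ is positive definite for every $r\in\overline\cC\setminus\{0\}$ with $\av{r}_\M=0$. Then every subsequence has a further subsequence along which the closed moments converge to those of a compactly supported non-negative measure representing $\M$.
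\end{proposition}

\begin{proof}
Let $f^k=g(p^k)$ represent $\M^k$. By case (ii) above, we may assume that $p^k/\|p^k\|\to r$ with $\av{r}_\M=0$. There is then an $R$ such that $r$ and $p^k/\|p^k\|$ are comparable to $z^n$ for $|u|\ge R$, uniformly for large $k$. By (G1), $|f^k(u)-f^k(-u)|\le Cf^k(u)/|u|$ in this region. Its contribution to each moment of order at most $N+1$ is therefore bounded by
\[
C\int_{|u|\ge R}z^nf^k\,\dd u\le C'\av{r}_{\M^k}\to0.
\]
It remains to take a weak limit of the measures $f^k\,\dd u$ on the ball $|u|\le R$.
\end{proof}

In 1-D, the hypothesis holds when $\M$ comes from $n$ distinct Dirac masses, because $r$ must have a double zero at each of them. The representing measure is then unique, and the closure converges to its moment of order $N+1$.

\section{Optimality of the construction}\label{s:opt}

\subsection{A constrained minimization}

\begin{lemma}\label{le:min}
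Let $\eta$ satisfy {\rm(A1)} and {\rm(A3)}, and let $s_0\in\cP_N$. Let $s_1,\dots,s_l$ be non-negative forms of degree $N$ with positive definite sum, and let $T_1,\dots,T_l>0$. Then $\eta+\av{s_0}$ attains its minimum over $\Omega\cap K$, where
\[
K=\{\M:\ M_0=1,\ \av{s_i}\le T_i\text{ for }1\le i\le l\}.
\]
At the minimizer, $p=a+s_0+\sum_ib_is_i$ with $a\in\R$ and $b_i\ge0$, and $\av{s_i}=T_i$ whenever $b_i>0$.
\end{lemma}

\begin{proof}
The polyhedron $K$ meets $\Omega$, as a narrow Gaussian shows. The set $K\cap\overline\Omega$ is compact because $1+\sum_{i\ge1}s_i\in\cC$. Extend $\eta$ by $+\infty$ outside $\Omega$, and let $\bar\eta$ be its lower semicontinuous hull. Then $\bar\eta+\av{s_0}$ has a minimizer $\M$ on $K$.

Subdifferentials add when one function is polyhedral and its domain meets the interior of the domain of the other \cite[Theorem~23.8]{Rock}. So $\bar\eta$ has a subgradient $-s_0-\nu$ at $\M$, with $\nu$ in the normal cone of $K$. That cone consists of the polynomials $a+\sum_ib_is_i$ described in the statement. A point at which $\bar\eta$ has a subgradient is a limit of points of $\Omega$ along which $\nabla\eta$ converges \cite[Theorem~25.6]{Rock}. Since $\M\ne0$, (A3) forces $\M\in\Omega$.
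\end{proof}

\subsection{Galilean closures}

\begin{theorem}\label{th:no}
If $(d-3)(n-1)>3$, no Galilean closure has an admissible entropy.
\end{theorem}

\begin{proof}
Here $d\ge4$ and $N\ge4$. Suppose that such a closure exists. Put $X=u_1$ and $Y=|u'|$, and apply Lemma~\ref{le:min} with
\[
s_0=0,\qquad s_1=X^{N-2}Y^2+Y^N,\quad T_1=1,\qquad s_2=X^N,\quad T_2=T.
\]
At the minimizer, $b_2=p_N(e_1)>0$ by Proposition~\ref{pr:id}(c), so $\av{X^N}=T$. Moreover,
\[
u_1\partial_1p=(N-2)b_1X^{N-2}Y^2+Nb_2X^N,\qquad
\sum_{j\ge2}u_j\partial_jp=2b_1X^{N-2}Y^2+Nb_1Y^N.
\]
Let $U=b_1\Lambda(X^{2N-2}Y^2)$ and $V=b_1\Lambda(X^NY^N)$. Recall that $\Lambda$ is positive on products of even powers of $X$ and $Y$. Three applications of \eqref{eq:ibp} give
\begin{align*}
(N-2)U&\le(N+1)T&&(r=X^N,\ j=1),\\
(N-2)V&\le3\av{X^2Y^{N-2}}&&(r=X^2Y^{N-2},\ j=1),\\
2U+NV&=(d-1)T&&(r=X^N,\text{ summed over }j\ge2).
\end{align*}
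Since $X^2Y^{N-2}\le s_1$ pointwise, the right-hand side of the second line is at most $3$. Hence $(N-2)(d-1)T\le2(N+1)T+3N$, that is,
\[
\bigl[(d-3)(n-1)-3\bigr]\,T\le3n.
\]
This is false for large $T$.
\end{proof}

\subsection{Closures with a scale-free entropy}

\begin{theorem}\label{th:class}
Let $n\ge2$. A Galilean closure with a scale-free admissible entropy is the $\kappa$-closure for some $\kappa$ satisfying \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
\emph{Step 1: two identities.} Summing \eqref{eq:ibp} over $j$ gives
\begin{equation}\label{eq:dil}
\Lambda(r\,u\cdot\nabla p)=\av{\nabla\cdot(ur)},\qquad r\in\cP_N.
\end{equation}
By \eqref{eq:sf}, the polynomial $p(\lambda\M)-\lambda^\theta p(\M)$ does not depend on $\M$. By \eqref{eq:cov} it is invariant under translations, so it is a constant. The derivative of $p(\lambda\M)$ at $\lambda=1$ is therefore $-\phi$, where $\phi=c-\theta p$ for a fixed real number $c$. Differentiating $\av{r}_{\lambda\M}$ at $\lambda=1$ gives
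\begin{equation}\label{eq:hom}
\av{r}=\Lambda(\phi r),\qquad r\in\cP_N.
\end{equation}
If $\theta\ne0$, we add a multiple of $M_0$ to $\eta$ so that $c=0$. Then $p(\lambda\M)=\lambda^\theta p(\M)$.

\emph{Step 2: $\theta<0$.} Suppose that $\theta\ge0$. Apply Lemma~\ref{le:min} with $s_0=|u|^2$, $s_1=|u|^N$ and $T_1=T\ge1$. At the minimizer, $p=a+|u|^2+b|u|^N$. Put $m_k=\av{|u|^{2k}}$ and $\lambda_k=\Lambda(|u|^{2k})>0$. Since $N\ge4$, Proposition~\ref{pr:id}(c) gives $b>0$, so $m_n=T$. For $0\le k<n$, \eqref{eq:dil} and \eqref{eq:hom} give, respectively,
\[
2\lambda_{k+1}\le(d+2k)\,m_k,\qquad m_{k+1}\le\phi(0)\,\lambda_{k+1}.
\]
Thus $\phi(0)>0$, and $T\le C\phi(0)^n$ because $m_0=1$.

Next, \eqref{eq:dil} with $r=\phi$, combined with \eqref{eq:hom}, gives $(1+\theta)(2m_1+Nb\,m_n)=d\av{\phi}$. Hence
\[
\phi(0)=\av{\phi}+\theta(m_1+b\,m_n)\le(1+d/2)\av{\phi}.
\]
If $\theta=0$, then $\av{\phi}=c$. If $\theta>0$, then $\nabla\eta$ is homogeneous of degree $\theta$, and Euler's identity gives $\av{\phi}=\theta(1+\theta)\eta+\text{const}$. At the minimizer, $\eta\le\eta+m_1$, and the latter is at most the minimum obtained for $T=1$. In both cases $\phi(0)$ is bounded independently of $T$, which contradicts $T\le C\phi(0)^n$. So $\theta<0$, and we set $\kappa=-1/\theta>0$.

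\emph{Step 3: $p(\Omega)=\cC$.} By convexity of $\eta$,
\begin{equation}\label{eq:mono2}
\av{p(\M)-p(\M')}_{\M-\M'}\le0,\qquad\M,\M'\in\Omega.
\end{equation}
Replace $\M'$ by $\lambda\M'$, divide by $\lambda$, and let $\lambda\to\infty$. Since $p(\lambda\M')\to0$, we get $\av{p(\M)}_{\M'}\ge0$ for all $\M'\in\Omega$. So the open set $p(\Omega)$ lies in $\overline\cC$, and hence in $\cC$.

Now let $p(\M^k)\to\bar p\in\cC$. We may assume that $\M^k/\|\M^k\|\to\widehat\M\in\overline\Omega\setminus\{0\}$. If $\M^k$ were unbounded, \eqref{eq:mono2} would give $\av{\bar p-p(\M')}_{\widehat\M}\le0$ for all $\M'$. Scaling $\M'$ would then give $\av{\bar p}_{\widehat\M}\le0$, which is impossible for $\bar p\in\cC$. Therefore
\[
p(\M^k/\|\M^k\|)=\|\M^k\|^{1/\kappa}p(\M^k)
\]
is bounded, and $\widehat\M\in\Omega$ by (A3). Since $p(\widehat\M)\ne0$, the same identity shows that $\|\M^k\|$ has a positive limit. So $\M^k$ converges in $\Omega$, and $p(\Omega)$ is closed in $\cC$. Thus $p(\Omega)=\cC$.

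\emph{Step 4: $\M(p)$ is real analytic on $\cC$.} Let $\delta_\alpha$ be the derivative with respect to the coefficient $p_\alpha$ of $u^\alpha$. For $|\alpha|,|\beta|\le N$, we have $\delta_\alpha M_\beta=-\Lambda(u^{\alpha+\beta})$. For $|\gamma|\le N$, it follows that $\delta_\alpha\delta_\beta M_\gamma=\delta_\gamma\delta_\alpha M_\beta$ in the sense of distributions. Together with homogeneity, this gives
\[
(\delta_\alpha\delta_\beta-\delta_{\alpha'}\delta_{\beta'})M_\gamma=0\quad\text{if }\alpha+\beta=\alpha'+\beta',\qquad
\Bigl(\sum_\alpha p_\alpha\delta_\alpha+\kappa\Bigr)M_\gamma=0.
\]
A real covector $\zeta\ne0$ that is characteristic for all the second-order operators satisfies $\zeta_\alpha\zeta_\beta=\zeta_{\alpha'}\zeta_{\beta'}$. These quadrics define the Veronese variety, so $\zeta$ is the functional $r\mapsto\pm\tilde r(y)$ for some $y\in\R^{d+1}\setminus\{0\}$. The symbol of the first-order operator at $\zeta$ is then $\pm\tilde p(y)\ne0$. The operators thus have no common real characteristic. The analytic wave front set of a solution of a homogeneous linear equation with analytic coefficients lies in the characteristic set \cite[Theorem~8.6.1]{Hormander}. That of $M_\gamma$ is therefore empty, which means that $M_\gamma$ is analytic.

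\emph{Step 5: the Taylor series at $p=z^n$.} The derivative $D^k\av{r_0}[r_1,\dots,r_k]$ equals $-D^{k+1}\Phi[r_0,\dots,r_k]$, so it is symmetric in $r_0,\dots,r_k\in\cP_N$. By Proposition~\ref{pr:id}(a), it depends on any two of these only through their product. Exchanging factors as in that proposition, we obtain linear functionals $L_k$ on $\cP_{(k+1)N}$ such that
\[
D^k\av{r_0}[r_1,\dots,r_k]=(-1)^k\kappa(\kappa+1)\cdots(\kappa+k-1)\,L_k(r_0r_1\cdots r_k).
\]
Here $L_0=\av{\cdot}$, $\kappa L_1=\Lambda$ and $DL_k(s)[r]=-(\kappa+k)L_{k+1}(rs)$. For $s\in\cP_{(k+1)N}$, we claim that
\begin{equation}\label{eq:Lk}
L_{k+1}(ps)=L_k(s),\qquad(\kappa+k)L_{k+1}(s\,u\cdot\nabla p)=L_k(\nabla\cdot(us)).
\end{equation}
The first relation is Euler's identity, as $L_k(s)$ is homogeneous of degree $-\kappa-k$ in $p$. The second is \eqref{eq:dil} when $k=0$. Differentiating it in the direction $r$ gives the same relation for $k+1$ and $rs$, so it holds for all $k$ by induction.

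Now take $p=z^n$. By the first relation, $I_j=L_k(z^{(k+1)n-j})$ does not depend on $k$, provided that $0\le j\le(k+1)n$. Since $u\cdot\nabla z^m=2m(z^m-z^{m-1})$, the second relation with $s=z^{(k+1)n-j}$ becomes
\begin{equation}\label{eq:I}
2(\nu+j)(I_j-I_{j+1})=d\,I_j,\qquad\nu=n(\kappa-1).
\end{equation}
We have $I_0=\av{z^n}>I_1=\av{z^{n-1}}>0$. Hence $2\nu>d$, that is, $\kappa>\kappa_-$.

The integrals $\int z^{-\nu-j}\,\dd u$ therefore converge. They also satisfy \eqref{eq:I}, as one sees by integrating $\nabla\cdot(uz^{-\nu-j})$. So $I_j=c_0\int z^{-\nu-j}\,\dd u$ for some $c_0>0$. By \eqref{eq:cov}, $L_k$ is invariant under the orthogonal group at $p=z^n$, and the orthogonal average of a polynomial is a polynomial in $z$. Consequently,
\[
L_k(s)=c_0\int s\,p^{-\kappa-k}\,\dd u\quad\text{at }p=z^n,\text{ for all }k\text{ and }s.
\]
Thus $M_\gamma(p)$ and $c_0\int u^\gamma p^{-\kappa}\,\dd u$ have the same Taylor series at $z^n$. The integral is also analytic on $\cC$, since it converges uniformly on a complex neighborhood of each point. The two functions therefore agree on $\cC$. Multiplying $\eta$ by a positive constant, we may take $c_0=1$.

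\emph{Step 6: the range of $\kappa$ and the fluxes.} Suppose that (G3) fails for $s^{-\kappa}$ at some $\bar p\in\partial\cC$. As $t\downarrow0$, $\M(\bar p+tz^n)$ then converges to the moment vector of $\bar p^{-\kappa}$, which lies in $\Omega$. Continuity of $p(\M)$ gives $\bar p\in\cC$, a contradiction. By Lemma~\ref{le:g}(a), $\kappa$ satisfies \eqref{eq:kappa}.

The given closure and the $\kappa$-closure now have the same map $\M(p)$, and hence the same $\Lambda$. For $|\gamma|=N+1$, let $\Delta_\gamma(p)$ be the difference between their values of $M_\gamma$. By \eqref{eq:Bsym}, both closures satisfy $B(r,u_js)=\Lambda(u_jrs)$ for $r\in\cP_{N-1}$ and $s\in\cP_N$. So $\Delta_\gamma$ has zero derivative along $\cP_{N-1}$ and, as $\cC$ is convex, depends only on $p_N$. The reflection $u\mapsto-u$ preserves $p_N$ and changes the sign of $\Delta_\gamma$. Hence $\Delta_\gamma=0$.
\end{proof}

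\section{Relation to the HyQMOM closure in 1-D}\label{s:hy}

Let $d=1$. For $\M\in\Omega$, let $Q$ be the monic orthogonal polynomial of degree $n$, with zeros $v_1<\dots<v_n$. Put $h=\av{Q^2}$ and $\sigma=\sum_iv_i$. The number $\sigma$ is also the sum of the recurrence coefficients $a_0,\dots,a_{n-1}$, so the HyQMOM closure of \cite{FL} reads
\begin{equation}\label{eq:hy}
\av{uQ^2}=\frac\sigma n\,h.
\end{equation}

\subsection{HyQMOM as a limiting case}

\begin{theorem}\label{th:lim}
As $\kappa\downarrow\kappa_-=1+1/N$, the $\kappa$-closure converges to the HyQMOM closure, uniformly on compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
Let $\M^k\to\M\in\Omega$ and $s_k=\kappa_k-1\downarrow1/N$. It suffices to show that the closed moments converge to the HyQMOM value at $\M$ along a subsequence. The polynomial $p^k$ representing $\M^k$ minimizes $s_k^{-1}\int r^{-s_k}\,\dd u+\av{r}_{\M^k}$ over $r\in\cC$. Minimizing first along rays shows that it also minimizes the scale-invariant quantity
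\[
\av{r}_{\M^k}^{s_k}J_k(r),\qquad J_k(r)=\frac{Ns_k-1}{2}\int r^{-s_k}\,\dd u.
\]
For each fixed monic $r\in\cC$, we have $J_k(r)\to1$.

The polynomials $\hat p^k=p^k/\av{p^k}_{\M^k}$ are bounded, because $\M\in\Omega$. Assume that they converge to $\hat p\in\overline\cC$, and let $c\ge0$ be the coefficient of $u^N$ in $\hat p$. For each $\varepsilon>0$ there is an $R$ such that $\hat p^k\le(c+\varepsilon)u^N$ for $|u|\ge R$ and large $k$. Hence, for every monic $r\in\cC$,
\[
(c+\varepsilon)^{-1/N}\le\liminf_kJ_k(\hat p^k)\le\av{r}_\M^{1/N}.
\]
Taking $r=Q^2+\varepsilon$ and letting $\varepsilon\to0$ gives $ch\ge1$. Thus $\hat p/c$ is monic and non-negative, with $\av{\hat p/c}_\M=1/c\le h$. Write $\hat p/c=P_1^2+P_2^2$, with $P_1$ monic of degree $n$ and $\deg P_2<n$. By orthogonality,
\[
\av{\hat p/c}_\M=h+\av{(P_1-Q)^2}_\M+\av{P_2^2}_\M,
\]
so $\hat p=cQ^2$.

For $s=\kappa-1$ and $p\in\cC$, we have $(u^2p^{-s})'=(2up-su^2p')\,p^{-\kappa}$. Moreover, $R^2[p(R)^{-s}-p(-R)^{-s}]=O(R^{1-Ns})\to0$. The $\kappa_k$-closure therefore satisfies
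\[
\av{2u\hat p^k-s_ku^2(\hat p^k)'}_{\M^k}=0.
\]
After division by $c$, the polynomial in brackets converges to $2uQ^2-\frac1nu^2QQ'$, which is monic of degree $N+1$. So the closed moments converge, and their limit is determined by $\av{2uQ^2-\frac1nu^2QQ'}=0$. Since $uQ'-nQ-\sigma u^{n-1}$ has degree less than $n-1$, orthogonality reduces this equation to \eqref{eq:hy}.
\end{proof}

\subsection{Entropies of HyQMOM}

The limiting closure still has a convex entropy, but strict convexity is lost.

\begin{theorem}\label{th:hyent}
The HyQMOM closure has the convex entropy $\eta=-h^{1/(2n+1)}$, with flux $\sigma\eta/n$. For $n\ge2$, it has no strictly convex entropy on $\Omega$.
\end{theorem}

\begin{proof}
Gaussian quadrature \cite{Schmudgen} provides global coordinates $(w,v,h)$ on $\Omega$, with $w_i>0$ and $h>0$, such that $M_k=\sum_iw_iv_i^k$ for $k<N$ and $M_N=\sum_iw_iv_i^N+h$. In these coordinates, \eqref{eq:hy} becomes
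\[
M_{N+1}=\sum_iw_iv_i^{N+1}+\mu\sigma h,\qquad\mu=\frac{2n+1}{n}.
\]
For a function $\eta$, write $\nabla\eta=\alpha(u)=\sum_k\alpha_ku^k$. Then $\eta_{w_i}=\alpha(v_i)$, $\eta_{v_i}=w_i\alpha'(v_i)$ and $\eta_h=\alpha_N$. Hermite interpolation of $\alpha-\alpha_NQ^2$ at the points $v_i$ gives
\[
\alpha_{N-1}+2\sigma\alpha_N=\sum_i(c_i\eta_{w_i}+y_i\eta_{v_i}),\qquad
c_i=-\frac{Q''(v_i)}{Q'(v_i)^3},\quad y_i=\frac1{w_iQ'(v_i)^2}.
\]
Hence \eqref{eq:pair} is equivalent to
\[
q_{w_i}=v_i\eta_{w_i},\qquad
q_{v_i}=w_i\eta_{w_i}+v_i\eta_{v_i}+\mu h\eta_h,\qquad
q_h=\sum_i(c_i\eta_{w_i}+y_i\eta_{v_i})+\frac\sigma n\eta_h.
\]
The pair in the statement satisfies these equations. Also, $h$ is the minimum of $\av{r^2}_\M$ over monic $r$ of degree $n$, so it is concave in $\M$, and $-h^{1/(2n+1)}$ is convex.

Now let $n\ge2$, and let $\eta$ be any convex entropy. For $i\ne j$, equality of the mixed derivatives of $q$ in $(w_i,w_j)$, $(w_i,v_j)$ and $(w_i,v_i)$ gives
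\begin{equation}\label{eq:cross}
\eta_{w_iw_j}=0,\qquad(v_i-v_j)\eta_{w_iv_j}=\mu h\,\eta_{w_ih}=-w_i\eta_{w_iw_i}.
\end{equation}
In particular, $\eta_{w_i}$ depends only on $(w_i,v,h)$. The mixed derivatives in $(w_i,h)$ give
\[
\Bigl(v_i-\frac\sigma n\Bigr)\eta_{w_ih}=c_i\eta_{w_iw_i}-\frac{y_i}{w_i}\eta_{v_i}+\sum_ly_l\eta_{w_iv_l}.
\]
Here only $\eta_{v_i}$ and $y_j$ depend on $w_j$. Differentiating in $w_j$ gives $\frac{y_i}{w_i}\eta_{w_jv_i}+\frac{y_j}{w_j}\eta_{w_iv_j}=0$. By \eqref{eq:cross}, this says that $e=w_i^2\eta_{w_iw_i}/y_i$ does not depend on $i$. As $n\ge2$, it follows that $e=e(v,h)$.

Integrating in $w_i$, we find that $\eta_{w_i}+ey_i/(2w_i)$ is a function of $(v,h)$. In particular, $e$ is $C^1$. Substitution in the last equality of \eqref{eq:cross} gives $\mu he_h=2e$, so $e=e_0(v)h^{2n/(2n+1)}$. The same equality then integrates to
\[
\eta_h=\frac{e_0(v)}{\mu}\,h^{-1/(2n+1)}\sum_iy_i+k(v,h).
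\]
For fixed $v$, the vector $\M$ is linear in $(w,h)$, so $\eta$ is convex in these variables. Convexity in $w_i$ gives $e_0\ge0$. If $e_0(v)>0$, then $\eta_h|_{h=2}-\eta_h|_{h=1}\to-\infty$ as $w_1\to0$, which contradicts convexity in $h$. Thus $e_0=0$, and $\eta$ is affine along the half-lines on which only $w_1$ varies.
\end{proof}

\section{Discussion and conclusions}\label{s:con}

In one, two and three dimensions, and at every even order, the free-transport moment system has a closure that is conservative, frame independent and symmetric hyperbolic throughout the interior of moment space. In 1-D, HyQMOM lies at the endpoint $\kappa=\kappa_-$ of the family of $\kappa$-closures. This gives a variational origin for the rule $a_n=\frac1n\sum_{k<n}a_k$, which Fox and Laurent obtained by factoring the characteristic polynomial.

The results have three limitations. First, the new closures are not explicit. They require a convex minimization where HyQMOM requires only the Chebyshev algorithm, and we have not studied their cost or accuracy numerically. They are defined in the interior of moment space, and their boundary behavior is established only in the case covered by Proposition~\ref{pr:bd}.

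Second, for $n\ge2$ the entropy does not give an $H$-theorem for relaxation to a Maxwellian. This cannot be avoided under (A1) and (A2). By Proposition~\ref{pr:id}(c), the gradient of such an entropy always has degree $2n$. The entropy therefore has no minimum at fixed mass, momentum and energy.

Third, the converse statements in Theorem~\ref{th:main} concern closures with an admissible entropy. They do not exclude a standardized, globally hyperbolic closure for $d=3$ and $n\ge5$ that has no scale-free admissible entropy. Whether such a closure exists is left open.

\end{document}
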